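\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newcommand{\fl}{\to}
\newcommand{\retr}{\trianglelefteq}
\newcommand{\be}{=_{\beta\eta}}
\newcommand{\ov}{\overline}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\mko}{\mathtt{o}}
\newcommand{\mkl}{\mathtt{l}}
\newcommand{\mkr}{\mathtt{r}}
\newcommand{\isplit}{\mathit{split}}
\newcommand{\irule}{\mathit{rule}}
\newcommand{\istop}{\mathit{stop}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\mk}{\mathit{mk}}
\newcommand{\go}{\mathit{go}}
\newcommand{\cin}{\mathit{in}}
\newcommand{\cmid}{\mathit{mid}}
\newcommand{\cout}{\mathit{out}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cqfd}{\hfill\ensuremath{\Box}}
\newcommand{\finex}{\hfill\ensuremath{\diamond}}

\begin{document}

\newtheorem{Def}{Definition}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
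\newtheorem{Lemme}{Lemma}
\newtheorem{Corollaire}{Corollary}

\begin{frontmatter}
\title{Second-order Type Retractions are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A type $A$ is a retract of a type $B$ when the identity of $A$ factors through $B$, up to $\beta\eta$-equality. This relation is decidable for simple types, and isomorphism is decidable for second-order types. We prove that retraction is undecidable in Church-style system F. The result holds when all types are inhabited, so it does not come from the undecidability of second-order provability.

We first study a separation problem for simply typed terms, in which the terms are typed with several atoms and the observer identifies these atoms. This problem is undecidable. We then build two second-order types such that every retraction between them has to perform this identification.

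The theorem also holds for predicative polymorphism and for system F$_\omega$, and for ML types as soon as there is one abstract type constructor.
\end{abstract}

\begin{keyword}
Type Retractions, Type Isomorphisms, System F, Undecidability
\end{keyword}
\end{frontmatter}

\section{Introduction}

\textbf{Type isomorphisms.}\quad Two types are isomorphic when programs can be converted back and forth between them without loss. The notion is used to search libraries of functions or proofs by their types~\cite{rittri}, and it is well understood for second-order calculi. Di Cosmo gave a finite equational characterization for system F, with a decision procedure~\cite{dicosmo}. De Lataillade recovered it by game semantics and extended it to the second-order $\lambda\mu$-calculus: two types are isomorphic exactly when they describe the same hyperforest~\cite{lataillade}.

\textbf{Retractions.}\quad For code reuse, one of the two equations of an isomorphism is enough. A type $A$ is a \textit{retract} of $B$, written $A\retr B$, if there are a coder $c:A\fl B$ and a decoder $d:B\fl A$ such that $d\circ c$ is the identity. The article~\cite{lataillade} ends by asking whether its approach can be carried over to this relation.

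Retractions were introduced by Bruce and Longo~\cite{brucelongo}, and their theory modulo $\beta\eta$ has proved difficult even for simple types. De'Liguoro, Piperno and Statman treated affine retractions over one atom~\cite{lps}. Padovani proved decidability over one atom~\cite{padovani}. Regnier and Urzyczyn characterized affine retractions over many atoms~\cite{ru}, and Stirling gave a decision procedure for arbitrary simple types~\cite{stirling}.

\textbf{Second-order retractions.}\quad For system F, the literature offers necessary conditions. Sp{\l}awski and Urzyczyn showed that an embedding modulo $\beta$ cannot decrease the depth of a type~\cite{su}. Regnier and Urzyczyn showed that the corresponding statement on ranks fails modulo $\beta\eta$, and that $A\retr B$ forces the free variables of $A$ to be free in $B$~\cite{ru}. To our knowledge, the decision problem has not been settled.

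We use the definition of~\cite{ru}, where $c$ and $d$ may have free variables. If they have to be closed, undecidability is immediate for an unrelated reason: for $X$ fresh, $X$ is a closed retract of $A\fl X$ if and only if $A$ is inhabited, and inhabitation is undecidable~\cite{lob}. With free variables every type is inhabited, and the question is only whether $B$ has enough room to hold $A$. We prove that \textit{this question is undecidable}. In particular, no decidable relation between hyperforests can do for retractions what equality does for isomorphisms.

\textbf{Separation.}\quad A coder can pack $N$ arguments into one function, provided it has $N$ indices that the decoder can tell apart~\cite{lps,padovani}. We consider indices of a simple type $T$ with several atoms, read by an observer for whom all these atoms are equal, and we call $T$ \textit{$N$-separable} if $N$ such indices exist. The observer can then compute with data that the indices can only pass around. We use this to show that separability is undecidable.

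This part is in the tradition of Loader's theorem on $\lambda$-definability~\cite{loader}. The simulation of string rewriting by parallel evaluations of one term, with markers for adjacent positions, is due to Urzyczyn~\cite{urzyczyn} and to Dudenhefner and Rehof~\cite{dr}. Terms representing finite functions are used to a similar end in the undecidability proofs for $\beta$-matching~\cite{loaderbeta,dudenhefner}.

\textbf{Forcing an instantiation.}\quad If the atoms of $T$ are quantified in $B$, the decoder may identify them, while the coder has to keep them distinct. The difficulty is that nothing seems to oblige the decoder to do so. It may instantiate them by large types and record the whole syntax of an index, and then the limit on $N$ disappears.

There is one situation where an instantiation is not free: a type variable received by $d(c\,x)$ must be handed to $x$ exactly as it is. This constrains one quantifier of $B$ for each quantifier of $A$. We arrange that a \textit{single} subterm of the decoder has to serve several quantifiers of $A$, without knowing which one it is serving. Its instantiations are then all constrained at once. This gives types $A$ and $B$, computed from $T$ and $N$, such that
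$$A\retr B\quad\Longleftrightarrow\quad T\text{ is $N$-separable.}$$
Section~\ref{secsep} deals with separation, Section~\ref{secred} with this equivalence, and Section~\ref{secund} draws the consequences.

\section{Retractions in system F}

\subsection{The calculus}

We work in Church-style system F:
$$A::=X\mid A\fl A\mid\forall X.A\qquad\qquad t::=x\mid\lambda x^A.t\mid t\,t\mid\Lambda X.t\mid t\,A$$
The relation $\be$ is generated by $\beta$ and $\eta$ for both kinds of abstraction. Reduction is strongly normalizing and confluent on typed terms. We omit type annotations, and we write $A^N\fl B$ for $A\fl\dots\fl A\fl B$ with $N$ arguments.

A type is \textbf{atomic} if it is a variable. A term is \textbf{neutral} if it is a variable, its \textbf{head}, applied to types and terms. By confluence, two $\beta\eta$-equal neutral terms have the same head, the same type arguments and $\beta\eta$-equal term arguments. Every term has a \textbf{long normal form}: a sequence of abstractions followed by a \textbf{body}, which is a neutral term of atomic type whose term arguments are long normal forms.

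\begin{Def}[retraction]
$A$ is a \textbf{retract} of $B$, written $A\retr B$, if there are a context $\Gamma$ and terms $\Gamma\vdash c:A\fl B$ and $\Gamma\vdash d:B\fl A$ such that $\lambda x.d(c\,x)\be\lambda x.x$.
\end{Def}

\textbf{Example~1:} We have $X\fl X\fl Y\retr((X\fl X\fl X)\fl X)\fl Y$, with
$$c=\lambda x\,\pi.\,x\,(\pi\,\lambda ab.a)\,(\pi\,\lambda ab.b)\qquad d=\lambda w\,u_1u_2.\,w\,(\lambda t.\,t\,u_1u_2).$$
The two projections are the indices under which $u_1$ and $u_2$ are stored.\finex

\subsection{Clean terms}

The free variables of $c$ and $d$ can only fill places that are never evaluated.

\begin{Lemme}\label{dead}
Let $M=C[H]$, where $H$ is neutral and its head $z$ is not bound by the context $C$. Suppose that $z$ does not occur in the normal form of $M$. Then $C[H']\be M$ for every $H'$ of the same type as $H$, possibly using variables bound by $C$.
\end{Lemme}

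\textsc{Proof:} Let $\vec X,\vec y$ be the variables bound by $C$ at the hole, let $h$ be fresh, and let $M'$ be the $\beta$-normal form of $C[h\,\vec X\,\vec y\,]$. Every occurrence of $h$ in $M'$ is applied to instances of $\vec X,\vec y$, and $M=_\beta M'[\Lambda\vec X\lambda\vec y.H/h]$.

Under this substitution, the outermost subterms with head $h$ become neutral terms with head $z$. They create no redex with the rest of $M'$, so if there were one, $z$ would occur in the normal form of $M$. Hence $h$ does not occur in $M'$, and $C[H']=_\beta M'=_\beta M$.\cqfd

We fix a variable $\bot:\forall X.X$, and we write $\Omega$ for $\bot\,X$, whatever the atomic type $X$ is. A term will be called \textbf{closed} if it has no free term variable other than $\bot$.

\begin{Def}[clean term]
A term is \textbf{clean} if it is a long normal form in which every body with head $\bot$ is $\Omega$.
\end{Def}

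\begin{Lemme}\label{clean}
If $A\retr B$, then $c$ and $d$ can be chosen closed and clean.
\end{Lemme}

\textsc{Proof:} Take long normal forms. By Lemma~\ref{dead}, applied to $\lambda x.d(c\,x)$, the maximal bodies whose head is in $\Gamma$ can be replaced by $\Omega$ one after the other.\cqfd

The \textbf{target} of a type is its rightmost variable. The type is \textbf{rigid} if its target is free in it. The target of a rigid type does not change when a term of this type is applied to arguments, which gives the following rule for clean terms:

\begin{quote}
\textbf{(T)} If all the variables in scope other than $\bot$ have rigid types, then a body of type $X$ is $\Omega$, or its head is a variable whose type has target $X$.
\end{quote}

\section{A separation problem}\label{secsep}

\subsection{Separable types}

A \textbf{partial term} is a simply typed term in which $\Omega$ may occur as a constant. It is \textbf{total} if $\Omega$ does not occur. A clean term of simple type, whose free variables other than $\bot$ have simple types, is a partial term.

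Let $T$ be a simple type over the atoms $V_1,\dots,V_n$, and let $U$ be a new atom. We write $\ov T$ and $\ov t$ for the result of replacing every $V_j$ by $U$.

\begin{Def}[separability]
Let $N\geq1$. The type $T$ is \textbf{$N$-separable} if there are closed partial terms $t_1,\dots,t_N:T$ and a partial term $\Delta:\ov T\fl U$, with free variables among $u_1,\dots,u_N:U$, such that $\Delta\,\ov{t_i}\be u_i$ for all $i$.
\end{Def}

\textbf{Example~2:} The type $V_1\fl V_1\fl V_1$ is $2$-separable. The type $V_1\fl V_2\fl V_1$ is not, although both types have the same $\ov T$.\finex

\begin{Lemme}\label{finite}
For each $T$ there is $N_T\geq 1$ such that $T$ is $N$-separable if and only if $N\leq N_T$.
\end{Lemme}

\textsc{Proof:} Every type is $1$-separable. If $T$ is $(N+1)$-separable, it is $N$-separable: replace $u_{N+1}$ by $u_1$ in $\Delta$.

For the bound, interpret $U$ by $\{0,1\}$, arrows by full function spaces and $\Omega$ by $0$. Giving the value $1$ to $u_i$ and $0$ to the other variables shows that $\ov{t_i}$ has a denotation different from those of the other terms. So $N$ is at most the cardinality of the interpretation of $\ov T$.\cqfd

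\subsection{Programs}

We start from the following known result, which is obtained by a reduction from the halting problem.

\begin{Th}[\cite{urzyczyn,dr}, see also~\cite{dudenhefner}]\label{thue}
The following problem is undecidable. Given a finite alphabet $\Sigma$ containing two distinct letters $0$ and $1$, and a finite set $\RRR$ of string rewriting rules $\alpha\beta\Rightarrow\alpha'\beta'$ with $\alpha,\beta,\alpha',\beta'\in\Sigma$, is there $m\geq0$ such that $0^{m+1}\Rightarrow^*1^{m+1}$?
\end{Th}

We say that $\RRR$ is \textbf{solvable} when the answer is positive. Let us fix $\Sigma$ and $\RRR$.

\textbf{Data:}

We use three markers $\mko,\mkl,\mkr$. For $0\leq i\leq m$, the \textbf{address} $w^{m,i}$ is the word of length $m$ whose $j$th letter is $\mkr$ if $j=i$, $\mkl$ if $j=i+1$, and $\mko$ otherwise. Addresses form the regular language
$$\varepsilon+\mkl\,\mko^*+\mko^*\mkr\,\mkl\,\mko^*+\mko^*\mkr.$$
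Fix a complete deterministic automaton for it, with set of states $S$, initial state $q_0$ and transitions $q\cdot\nu$. The set of \textbf{data} is
$$D=S\times(\Sigma\cup\{\#\})\times\{\mko,\mkl,\mkr\},$$
and the three components of a datum are its \textbf{state}, its \textbf{letter} and its \textbf{marker}. The initial datum is $\delta_0=(q_0,0,\mko)$. Let $\delta=(q,\gamma,\mu)$.
\begin{itemize}
\item For a marker $\nu$, we set $\delta\cdot\nu=(q\cdot\nu,\gamma,\nu)$.
\item For a rule $\rho=(\alpha\beta\Rightarrow\alpha'\beta')$ and a datum $\delta'$ with marker $\mu'$, we set $\rho(\delta,\delta')=(q,\gamma',\mko)$, where
$$\gamma'=\begin{cases}\gamma&\text{if }\mu'=\mko\\ \alpha'&\text{if }\mu'=\mkl\text{ and }\gamma=\alpha\\ \beta'&\text{if }\mu'=\mkr\text{ and }\gamma=\beta\\ \#&\text{otherwise.}\end{cases}$$
\item $\delta$ is \textbf{good} if $q$ is not accepting or $\gamma=1$.
\end{itemize}

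\textbf{The type $T_\RRR$:}

Take distinct atoms $V_{\mathrm c},V_{\mathrm h},V_{\mathrm v}$, and one more atom $V_\delta$ for each $\delta\in D$. Fix an order on $D$, and write $(\dots)_{\delta}$ for a sequence of arguments indexed by $D$. We set
$$\Val=(V_{\mathrm h}\fl V_\delta)_{\delta}\fl V_{\mathrm v}.$$
The type $T_\RRR$ has target $V_{\mathrm c}$ and the following arguments, to which we give names:
$$\begin{array}{rcl}
x_0&:&\Val\\
\isplit&:&\Val\fl(\Val\fl V_{\mathrm c})\fl V_{\mathrm c}\\
\irule_\rho&:&\Val\fl\Val\fl(\Val\fl V_{\mathrm c})\fl V_{\mathrm c}\qquad\text{(one for each $\rho\in\RRR$)}\\
\istop&:&\Val\fl V_{\mathrm c}
\end{array}$$

\begin{Def}[program]
A \textbf{program} is a closed term $\lambda x_0\,\isplit\,\overrightarrow{\irule}\,\istop.\,M$, where
$$M::=\istop\,x\mid\isplit\,x\,(\lambda x'.M)\mid\irule_\rho\,x\,y\,(\lambda x'.M)$$
and $x,y,x'$ are variables of type $\Val$.
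\end{Def}

\begin{Lemme}\label{prog}
If $T_\RRR$ is $N$-separable, then $t_1,\dots,t_N$ can be chosen to be programs.
\end{Lemme}

\textsc{Proof:} Put the $t_i$ in long normal form and apply (T). A body of type $V_{\mathrm c}$ is $\Omega$ or has head $\istop$, $\isplit$ or $\irule_\rho$. An argument of type $\Val$ has the form
$$\lambda\vec\kappa.\,x\,(\lambda h.\,\kappa_\delta\,h)_\delta$$
for some variable $x:\Val$, except that some bodies in it may be $\Omega$. Indeed, such an argument contains no further subterm of type $V_{\mathrm c}$ and no further abstraction of type $\Val$. So $\kappa_\delta$ and $h$ are the only variables in scope with targets $V_\delta$ and $V_{\mathrm h}$.

Each $\Omega$ can therefore be replaced by a total term: by $\istop\,x_0$, $x_0\,\vec\kappa$, $\kappa_\delta\,h$ or $h$, according to its type. The result is $\eta$-equal to a program. By Lemma~\ref{dead}, applied to $\Delta\,\ov{t_i}$, the equation $\Delta\,\ov{t_i}\be u_i$ still holds.\cqfd

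\textbf{Runs:}

The \textbf{spine} of a program is the least set of variables that contains the argument of $\istop$ and that, whenever it contains the variable $x'$ bound by an instruction, contains the first argument $x$ of this instruction. It is a chain starting at $x_0$. An instruction is on the spine if the variable it binds is.

A \textbf{run} chooses a marker for each $\isplit$ on the spine, and gives the marker $\mko$ to each other $\isplit$. It determines a datum $\delta_x$ for every variable $x$:
\begin{itemize}
\item $x_0$ gets $\delta_0$;
\item in $\isplit\,x\,(\lambda x'.M)$ with marker $\nu$, the variable $x'$ gets $\delta_x\cdot\nu$;
\item in $\irule_\rho\,x\,y\,(\lambda x'.M)$, the variable $x'$ gets $\rho(\delta_x,\delta_y)$.
\end{itemize}
The run is good if the argument of $\istop$ gets a good datum. The program is \textbf{correct} if all its runs are good.

\begin{Lemme}\label{correct}
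There is a correct program if and only if $\RRR$ is solvable.
\end{Lemme}

\textsc{Proof:} Consider a program with $m$ instructions $\isplit$ on its spine. Its runs are the words $w$ of length $m$ on the markers, and the final state of the run $w$ is $q_0\cdot w$. So the program is correct if and only if the final letter is $1$ in each of the runs $w^{m,0},\dots,w^{m,m}$.

To a variable of the spine, associate the word of length $m+1$ formed by its letters in these runs, with positions numbered from $0$ to $m$. The word of $x_0$ is $0^{m+1}$, and a $\isplit$ does not change the word. For an instruction $\irule_\rho\,x\,y$ on the spine there are two cases.
\begin{itemize}
\item If $y$ is bound by the $j$th $\isplit$ of the spine, its marker is $\mkl$ in the run $w^{m,j-1}$, $\mkr$ in the run $w^{m,j}$, and $\mko$ in the others. The instruction applies $\rho$ at the positions $j-1$ and $j$ if it is applicable there, and writes a $\#$ otherwise.
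\item Any other $y$ has the marker $\mko$ in all runs, and the word is unchanged.
\end{itemize}
As $\#$ is never erased, a correct program yields a derivation $0^{m+1}\Rightarrow^*1^{m+1}$.

Conversely, from such a derivation, form the program made of $m$ instructions $\isplit$, followed by one $\irule$ for each rewriting step and by $\istop$, all on the spine. It is correct.\cqfd

\subsection{Testing a program}

Once the atoms are identified, correctness can be checked by a term. For $\delta\in D$ and $h:U$, let $\langle\delta,h\rangle=\lambda\vec\kappa.\,\kappa_\delta\,h$, of type $\ov{\Val}$. It holds a datum, together with what should be done in case of success. Given two variables $\yes,\no:U$, we define:
$$\begin{array}{rcl}
\mathit{Split}&=&\lambda x\,b.\;x\,\bigl(\lambda h.\;b\,\langle\delta\cdot\mko,\;b\,\langle\delta\cdot\mkl,\;b\,\langle\delta\cdot\mkr,h\rangle\rangle\rangle\bigr)_\delta\\
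\mathit{Rule}_\rho&=&\lambda x\,y\,b.\;x\,\bigl(\lambda h.\;y\,(\lambda h'.\;b\,\langle\rho(\delta,\delta'),h\rangle)_{\delta'}\bigr)_\delta\\
\mathit{Stop}&=&\lambda x.\;x\,(E_\delta)_\delta\\
\Test&=&\lambda t.\;t\,\langle\delta_0,\yes\rangle\;\mathit{Split}\;\overrightarrow{\mathit{Rule}}\;\mathit{Stop}
\end{array}$$
where $E_\delta$ is $\lambda h.h$ if $\delta$ is good, and $\lambda h.\no$ otherwise.

\begin{Lemme}\label{test}
For a program $t$, we have $\Test\;\ov t=_\beta\yes$ if $t$ is correct, and $\Test\;\ov t=_\beta\no$ otherwise.
\end{Lemme}

\textsc{Proof:} Let $M$ be a suffix of the program, and let $o(M)$ be the last variable of the spine that is bound outside $M$. In $\ov M$, replace the instructions by the terms above, and each variable $x$ bound outside $M$ by $\langle\delta_x,h_x\rangle$, with arbitrary data $\delta_x$ and arbitrary terms $h_x:U$. We show by induction on $M$ that the result is $\beta$-equal to $h_{o(M)}$ if all the runs of $M$ from these data are good, and to $\no$ otherwise.

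If $M=\istop\,x$, then $o(M)=x$ and the claim is clear. Otherwise $M$ is an instruction with first argument $x$ and last argument $b=\lambda x'.M'$.
\begin{itemize}
\item Suppose that $x'$ is not on the spine. Then $o(M')=o(M)$. The term reduces to $b\,\langle\delta,h\rangle$ for some $h$, where $\delta$ is the datum that every run gives to $x'$. The induction hypothesis concludes.
\item Suppose that $x'$ is on the spine. Then $o(M')=x'$ and $o(M)=x$. For a $\irule$, the term reduces to $b\,\langle\rho(\delta_x,\delta_y),h_x\rangle$, and the induction hypothesis concludes. For a $\isplit$, it reduces to
$$b\,\langle\delta_x\cdot\mko,\;b\,\langle\delta_x\cdot\mkl,\;b\,\langle\delta_x\cdot\mkr,h_x\rangle\rangle\rangle.$$
By three uses of the induction hypothesis, this is $h_x$ if the runs are good for each of the three markers, and $\no$ otherwise.
\end{itemize}
For the whole program, $o(M)=x_0$ and $h_{x_0}=\yes$.\cqfd

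\begin{Prop}\label{sepund}
It is undecidable whether a given type $T$ is $N$-separable for a given $N$. More precisely, an oracle for this problem decides the solvability of $\RRR$.
\end{Prop}

\textsc{Proof:} Let $T=T_\RRR$. By Lemma~\ref{finite}, the oracle lets us compute $N=N_T$. By Lemma~\ref{prog}, an exhaustive search then finds programs $t_1,\dots,t_N$ and a term $\Delta$ that separates them. We check whether one of these programs is correct. If so, $\RRR$ is solvable by Lemma~\ref{correct}.

Suppose that none of them is correct, and that $\RRR$ is nevertheless solvable. Let $t_{N+1}$ be a correct program, and set
$$\Delta'=\lambda t.\;\Test[u_{N+1}/\yes,\;\Delta\,t/\no]\;t.$$
By Lemma~\ref{test}, $\Delta'\,\ov{t_i}\be u_i$ for $1\leq i\leq N+1$. This contradicts the definition of $N_T$.\cqfd

\section{From separation to retraction}\label{secred}

\subsection{The two types}

Let $T$ be a simple type over $V_1,\dots,V_n$, and let $N\geq1$. We use distinct free type variables $r_0,r_1,r_2,r_3,s,e,a,b_1,\dots,b_n$, written in lower case. The type $A$ is defined by:
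$$\begin{array}{rcll}
M_0&=&\forall X.\,X^N\fl s\\
M_j&=&\forall X.\,(X\fl b_j)\fl s&(1\leq j\leq n)\\
A_j&=&(a\fl e)\fl M_j\fl r_3&(0\leq j\leq n)\\
A&=&((A_0\fl\dots\fl A_n\fl r_2)\fl r_1)\fl r_0
\end{array}$$
and the type $B$ by:
$$\begin{array}{rcl}
I&=&\forall U.\,U^N\fl(U\fl b_1)\fl\dots\fl(U\fl b_n)\fl s\\
J&=&\forall V_0\dots V_n.\,(T\fl V_0)\fl(V_1\fl b_1)\fl\dots\fl(V_n\fl b_n)\fl s\\
P&=&(W\fl e)\fl I\fl r_3\\
Q&=&(a\fl e)\fl J\fl r_3\\
B&=&\forall W.\,\bigl(P\fl(Q\fl r_2)\fl r_2\bigr)\fl\bigl((P^{n+1}\fl r_2)\fl r_1\bigr)\fl r_0
\end{array}$$

The intended retraction sends a term of type $M_j$ through $J$, then through $I$, and back to $M_j$. Each part of the types has one role.
\begin{itemize}
\item The first argument of $B$ is where the decoder converts $J$ into $I$. It supplies this argument only once, so the same conversion is used for all $j$.
\item The type $M_j$ forces this conversion to instantiate $V_j$ by $U$. In addition, $M_0$ forces it to separate $N$ terms of type $T$.
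\item The argument of type $a\fl e$ prevents the coder from going directly from $M_j$ to $I$, since the coder does not know that $W$ stands for $a$.
\item The variables $r_0,\dots,r_3$ fix the order in which the calls are made.
\end{itemize}

\subsection{Construction of a retraction}

\begin{Prop}\label{complete}
If $T$ is $N$-separable, then $A\retr B$. Moreover, $c$ and $d$ can be chosen so that all their type arguments are variables.
\end{Prop}

\textsc{Proof:} Let $t_1,\dots,t_N$ and $\Delta$ be given. We define $\cin_j:M_j\fl J$, $\cmid:J\fl I$ and $\cout_j:I\fl M_j$ as follows, with $1\leq j\leq n$:
$$\begin{array}{rcl}
\cin_0&=&\lambda y.\,\Lambda\vec V\lambda\pi\,\vec\sigma.\;y\,V_0\,(\pi\,t_1)\dots(\pi\,t_N)\\
\cin_j&=&\lambda y.\,\Lambda\vec V\lambda\pi\,\vec\sigma.\;y\,V_j\,\sigma_j\\
\cmid&=&\lambda m.\,\Lambda U\lambda\vec u\,\vec z.\;m\,U\dots U\,\Delta\,\vec z\\
\cout_0&=&\lambda m.\,\Lambda X\lambda\vec u.\;m\,X\,\vec u\;\Omega'\dots\Omega'\\
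\cout_j&=&\lambda m.\,\Lambda X\lambda z.\;m\,X\;\Omega\dots\Omega\;\Omega'\dots z\dots\Omega'
\end{array}$$
Here $\Omega'=\lambda\xi.\Omega$, and $z$ is in the position of type $X\fl b_j$. We have $\cout_j(\cmid(\cin_j\,y))\be y$ for $0\leq j\leq n$; the case $j=0$ uses $\Delta\,\ov{t_i}\be u_i$. Now set
$$\begin{array}{rcl}
c&=&\lambda x.\,\Lambda W\lambda\mk\,\go.\;x\,(\lambda g.\;\go\,(\lambda p_0\dots p_n.\\
&&\qquad\mk\,p_0\,(\lambda q_0.\dots\mk\,p_n\,(\lambda q_n.\;g\,G_0\dots G_n))))\\
d&=&\lambda w\,f.\;w\,a\,\bigl(\lambda p\,\kappa.\;\kappa\,(\lambda v\,m.\;p\,v\,(\cmid\,m))\bigr)\,\bigl(\lambda h.\;f\,(\lambda\vec k.\;h\,K_0\dots K_n)\bigr)
\end{array}$$
with $G_j=\lambda v\,y.\,q_j\,v\,(\cin_j\,y)$ and $K_j=\lambda v\,m.\,k_j\,v\,(\cout_j\,m)$. Then $d(c\,x)$ reduces to $\lambda f.\,x\,(\lambda g.\,f\,(\lambda\vec k.\,g\,H_0\dots H_n))$, where
$$H_j=\lambda v\,y.\;k_j\,v\,(\cout_j(\cmid(\cin_j\,y)))\be k_j.$$
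So $d(c\,x)\be x$.\cqfd

\subsection{Analysis of an arbitrary retraction}

\begin{Prop}\label{sound}
If $A\retr B$, then $T$ is $N$-separable.
\end{Prop}

\textsc{Proof:} By Lemma~\ref{clean}, we may take $c$ and $d$ closed and clean. We determine their shape with the rule (T). The variables we shall meet have rigid types, with the following targets:
$$\begin{array}{c|c|c|c|c|c|c|c|c}
x,w&f,\go&g,h,\kappa,\mk&p,p_i,q_l,k_j&m,y&v&z_j,\sigma_j&u_i&\pi\\\hline
r_0&r_1&r_2&r_3&s&e&b_j&U&V_0
\end{array}$$

The rule (T) always allows a body to be $\Omega$. But each body displayed below, at the moment we use it, comes in head position in a term known to be $\beta\eta$-equal to a neutral term whose head is not $\bot$. So it is not $\Omega$, and we leave this case out unless we mention it.

\textbf{Shape of the two terms:}

By (T), the decoder is $d=\lambda w\,f.\;w\,T_W\,D_1\,D_2$ for some type $T_W$, with
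$$\begin{array}{rcl}
D_1&=&\lambda p\,\kappa.\;\kappa\,\bigl(\lambda v\,m.\;p\,Y_1\,(\Lambda U\lambda\vec u\,\vec z.\;m\,T_0\dots T_n\,\Delta\,\vec S)\bigr)\\
D_2&=&\lambda h.\;f\,(\lambda k_0\dots k_n.\;h\,K_0\dots K_n).
\end{array}$$
Indeed, at each of these bodies exactly one variable in scope has the required target. We know nothing yet about the types $T_W,T_0,\dots,T_n$ and the terms $Y_1,\Delta,\vec S,\vec K$.

In the coder there is a choice at the type $r_2$, between $\mk$ and $g$. So, for some $\ell\geq0$,
$$\begin{array}{rcl}
c&=&\lambda x.\,\Lambda W\lambda\mk\,\go.\;x\,(\lambda g.\;\go\,(\lambda p_0\dots p_n.\\
&&\qquad\mk\,F_1\,(\lambda q_1.\dots\mk\,F_\ell\,(\lambda q_\ell.\;g\,G_0\dots G_n)))).
\end{array}$$
Then $d(c\,x)$ reduces to
$$\lambda f.\;x\,(\lambda g.\;f\,(\lambda\vec k.\;g\,G_0\theta\dots G_n\theta)),$$
where $\theta$ is the substitution accumulated by the reduction. It sends $W$ to $T_W$ and $p_i$ to an instance of $K_i$. It sends $q_l$ to an instance of the subterm $\lambda v\,m.\dots$ of $D_1$, in which $p$ is replaced by $F_l\theta$.

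As $d(c\,x)\be x$, we have for each $j\in\{0,\dots,n\}$, with $v$ and $y$ fresh,
\begin{equation}\label{eqG}
G_j\theta\;v\;y\be k_j\,v\,y.
\end{equation}
We fix $j$. By (T), the body of $G_j$ has for head one of the $p_i$ or one of the $q_l$.

\textbf{The head of $G_j$ is one of the $q_l$:}

Suppose that $G_j=\lambda v\,y.\;p_i\,Y\,Z$. The term $Y$ has type $W\fl e$. In its body, $v$ is the only variable with target $e$, and no variable has target $a$. So $Y$ is $\lambda\omega.\,v\,\Omega$ or $\lambda\omega.\,\Omega$.

On the other side, (T) gives $K_i=\lambda v'm.\;k_{j'}\,(\lambda\xi.\,v'E)\,Z'$ for some $j'$, $E$ and $Z'$. So $G_j\theta\,v\,y$ reduces to a term with head $k_{j'}$ whose first argument is $\lambda\xi.\,v\,\Omega$ or $\lambda\xi.\,\Omega$. Neither is $\beta\eta$-equal to $v$, which contradicts~(\ref{eqG}).

Hence, using (T) once more at the type $s$,
$$G_j=\lambda v\,y.\;q_l\,Y\,(\Lambda V_0\dots V_n\,\lambda\pi\,\vec\sigma.\;y\,\hat X\,\vec E)$$
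for some $l$, some type $\hat X$ and some terms $Y,\vec E$.

\textbf{The calls are relayed:}

Let $X$ be a fresh type variable, and let $\vec\xi$ be fresh variables such that $y\,X\,\vec\xi$ has type $s$. Consider the list of terms
$$p_0\theta,\;\dots,\;p_n\theta,\;F_1\theta,\;q_1\theta,\;\dots,\;F_\ell\theta,\;q_\ell\theta.$$
We claim that, for every $H$ in this list and all terms $Y'$ and $Z$:
\begin{quote}
$(\star)$ if $H\,Y'Z\be k_j\,v\,y$, then $y\,X\,\vec\xi$ is $\beta\eta$-equal to $Z$ applied to some types and terms.
\end{quote}
By (T), each $H$ has the form
$$\lambda v'm.\;H'\,Y''\,(\Lambda\vec X'\lambda\vec y\,'.\;m\dots),$$
where $H'$ is one of the variables $k_{j'}$ or an earlier term of the list. Indeed, the variables with target $r_3$ in scope are the $k_{j'}$ for $K_i$, the $p_i$ and $q_1,\dots,q_{l-1}$ for $F_l$, and $p$ for $D_1$. In all three cases $m$ is the only variable with target $s$.

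So $H\,Y'Z$ reduces to some $H'\,Y'''Z'$, where $Z'$, once applied to all its arguments, reduces to $Z$ applied to some types and terms. If $H'$ is a variable $k_{j'}$, then $j'=j$ and $Z'\be y$, which gives the claim. Otherwise we conclude by induction on the position of $H$ in the list.

Now $G_j\theta\,v\,y$ reduces to $F_l\theta\,Y'Z$, where $Z$ is an instance of
$$\Lambda U\lambda\vec u\,\vec z.\;m\,T_0\dots T_n\,\Delta\,\vec S$$
in which $m$ is replaced by the second argument of $q_l$ in $G_j\theta$. By~(\ref{eqG}) and $(\star)$, there are a type $T'$ and terms $\vec E'$ and $\vec E''$ such that
\begin{equation}\label{eqY}
y\,X\,\vec\xi\;\be\;Z\,T'\,\vec E'\,\vec E''\;=_\beta\;(y\,\hat X\,\vec E)\theta'.
\end{equation}
Here $\theta'$ extends $\theta$. It sends each $V_i$ to $T_i[T'/U]$, and it sends $\pi$ to an instance of $\Delta$ in which $U$ is replaced by $T'$ and $\vec u$ by $\vec E'$.

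\textbf{Proof of $T_j=U$:}

By~(\ref{eqY}), $\hat X\theta'=X$ and $\vec E\theta'\be\vec\xi$. The variable $X$ occurs neither in $\hat X$, nor in $T_W$, nor in the $T_i$. So $\hat X$ is a variable $V_i$ such that $T_i[T'/U]=X$, and therefore
$$T_i=U\qquad\text{and}\qquad T'=X.$$
It remains to see that $i=j$.
\begin{itemize}
\item Let $j\geq1$. Then $\vec E$ is a single term of type $V_i\fl b_j$, which is $\lambda\xi'.\,\sigma_j\,E_0$ by (T), with $E_0$ of type $V_j$. If $i\neq j$, no variable in scope has target $V_j$, so $E_0=\Omega$. The body of $\vec E\theta'$ then does not contain $\xi'$, and this term cannot be $\beta\eta$-equal to a variable.
\item Let $j=0$. Then $\vec E=E_1,\dots,E_N$, and these terms have type $V_i$. The only variable in scope whose target is among $V_0,\dots,V_n$ is $\pi$. So $i=0$, and $E_\nu=\pi\,t_\nu$ for some terms $t_1,\dots,t_N$ of type $T$.
\end{itemize}
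The types $T_0,\dots,T_n$ are those written in $D_1$, and they do not depend on $j$. As $j$ was arbitrary, we obtain $T_0=\dots=T_n=U$.

\textbf{Separation:}

Take $j=0$. No variable bound outside $t_\nu$ and in scope there has its target among $V_1,\dots,V_n$. By (T) and induction on its long normal form, $t_\nu$ is a closed partial term.

We now know that $\Delta$ has type $\ov T\fl U$. Among the variables bound outside $\Delta$, only $u_1,\dots,u_N$ have target $U$. In the same way, $\Delta$ is a partial term with free variables among these.

The normal form of $\Delta\,\ov{t_\nu}$ is therefore $\Omega$ or a variable $u_{\varphi(\nu)}$. By~(\ref{eqY}),
$$\xi_\nu\;\be\;E_\nu\theta'\;=\;(\Delta\,\ov{t_\nu})[X/U,\;\vec E'/\vec u\,].$$
This excludes $\Omega$, and gives $\xi_\nu\be E'_{\varphi(\nu)}$. As the variables $\xi_\nu$ are distinct, $\varphi$ is a permutation of $\{1,\dots,N\}$. After renaming the $u_\nu$ accordingly, $\Delta$ separates $t_1,\dots,t_N$.\cqfd

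\section{Undecidability of retractions}\label{secund}

\subsection{System F}

\begin{Th}\label{main}
Given two types $A$ and $B$ of system F, it is undecidable whether $A\retr B$. The problem is recursively enumerable and has the Turing degree of the halting problem.
\end{Th}

\textsc{Proof:} The types of Section~\ref{secred} are computable from $T$ and $N$. By Propositions~\ref{complete} and~\ref{sound}, $A\retr B$ if and only if $T$ is $N$-separable. By Proposition~\ref{sepund} and Theorem~\ref{thue}, an oracle for retraction thus decides the halting problem. Conversely, one can enumerate the pairs $(c,d)$ and normalize their composition.\cqfd

\textsc{Remark:} Only a small part of system F is involved. The quantifiers of $A$ are not nested, and $B$ has two levels of quantifier blocks. It also follows from the theorem that no computable function of $A$ and $B$ bounds the size of the smallest coder and decoder.

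Impredicativity is not the cause of undecidability.

\begin{Corollaire}
Retraction is undecidable in predicative system F, and in every fragment of system F obtained by restricting type arguments to a class that contains the type variables.
\end{Corollaire}

\textsc{Proof:} The terms of Proposition~\ref{complete} belong to such a fragment, and Proposition~\ref{sound} applies to all the terms of system F.\cqfd

\begin{Corollaire}
Retraction is undecidable in system F$_\omega$, even between types of system F.
\end{Corollaire}

\textsc{Proof:} System F$_\omega$ is strongly normalizing, and $\beta\eta$-confluent on typed terms~\cite{geuvers}. Taking types in normal form, and calling atomic a variable applied to arguments, Lemmas~\ref{dead} and~\ref{clean} and the rule (T) are unchanged.

The proof of Proposition~\ref{sound} inspects arbitrary types only to deduce $\hat X=V_i$, $T_i=U$ and $T'=X$. This step remains valid, because substituting for a variable of kind $*$ creates no redex in a type.\cqfd

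\subsection{ML types}

The types found in a library are usually prenex, but they contain type constructors. Let us add to the grammar of types a unary constructor $\LL$ with no equation, so that $\LL\,A$ is atomic for every $A$. The target of a type is now the atomic type in which it ends. Lemmas~\ref{dead} and~\ref{clean} and the rule (T) still hold. Such a constructor forces an instantiation directly, and the reduction becomes much shorter.

\begin{Th}
With one abstract unary type constructor, it is undecidable whether a quantifier-free type is a retract of a prenex type.
\end{Th}

\textsc{Proof:} Given $T$ and $N$, let
$$\begin{array}{rcl}
A'&=&((\LL a)^n\fl a)^N\fl r\\
B'&=&\forall V_1\dots V_n.\;(\LL a\fl\LL V_1)\fl\dots\fl(\LL a\fl\LL V_n)\\
&&\qquad\qquad\fl(T\fl\LL V_1\fl\dots\fl\LL V_n\fl a)\fl r.
\end{array}$$
By Proposition~\ref{sepund}, it suffices to show that $A'\retr B'$ if and only if $T$ is $N$-separable. We take $a$ for the atom $U$.

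If $\Delta$ separates $t_1,\dots,t_N$, a retraction is given by
$$\begin{array}{rcl}
c&=&\lambda x.\,\Lambda\vec V\lambda\vec k\,\pi.\;x\,\bigl(\lambda\vec\xi.\;\pi\,t_i\,(k_1\xi_1)\dots(k_n\xi_n)\bigr)_{1\leq i\leq N}\\
d&=&\lambda w\,\vec f.\;w\,a\dots a\,(\lambda v.v)\dots(\lambda v.v)\,\bigl(\lambda t\,\vec v.\;\Delta[f_1\vec v/u_1,\dots,f_N\vec v/u_N]\,t\bigr).
\end{array}$$

Conversely, let $c$ and $d$ be a closed and clean retraction. By (T),
$$c=\lambda x.\,\Lambda\vec V\lambda\vec k\,\pi.\;x\,\bigl(\lambda\vec\xi.\;\pi\,t_i\,E_{i1}\dots E_{in}\bigr)_{1\leq i\leq N}\qquad d=\lambda w\,\vec f.\;w\,\vec T\,\vec K\,R.$$
Each $t_i$ is a closed partial term, and each $E_{ij}$ is $\Omega$, $k_j\,\Omega$ or $k_j\,\xi_l$ for some $l$. Each $K_j$ has type $\LL a\fl\LL T_j$. So either $K_j=\lambda v.\Omega$, or $K_j=\lambda v.v$ and $T_j=a$.

The equation $d(c\,x)\be x$ says that
$$(\pi\,t_i\,E_{i1}\dots E_{in})\theta\be f_i\,\xi_1\dots\xi_n,$$
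where $\theta$ is the substitution made by the reduction. The $n$ variables $\xi_l$ can only come from the $n$ terms $E_{ij}\theta$, each of which reduces to $\Omega$ or to one variable. So none of them reduces to $\Omega$, and $T_j=a$ for all $j$.

Then $R=\lambda t\,\vec v.\,R_0$, and by (T) the only free variables of $R_0$ are $\bot$, $t$, $\vec v$ and $\vec f$. The $\vec v$ occur only as arguments of the $f_i$. Substitute $\lambda\vec v.\,u_i$ for each $f_i$ and normalize $R_0$. We get a partial term $R_1$ without $\vec v$, and $\lambda t.R_1$ separates $t_1,\dots,t_N$.\cqfd

\section{Conclusion and further directions}

Retraction is decidable for simple types and isomorphism is decidable for second-order types, but second-order retraction is not. A tool that searches a polymorphic library up to retraction must therefore restrict the conversions it considers, or accept that it may miss answers or fail to terminate.

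The proof of Proposition~\ref{sound} has a simple reading in game semantics. An innocent and uniform strategy, in the sense of~\cite{lataillade}, chooses its instantiations as a function of its view. The type $B$ makes $n+1$ different plays of the identity go through the same view of the decoder, and each of them constrains one instantiation.

Several cases are not covered. Our argument depends on the absence of control operators, both in the rule (T) and in the description of programs. It does not apply to the second-order $\lambda\mu$-calculus, where the problem remains open. It also uses the type arguments of Church-style terms, so it says nothing about Curry-style system F. Finally, our types of pure system F are not prenex. Whether retraction is decidable for prenex types without type constructors seems to us the most natural remaining question.

\begin{thebibliography}{99}

\bibitem{brucelongo} K.~Bruce and G.~Longo. Provable isomorphisms and domain equations in models of typed languages. In \textit{STOC}, 1985.

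\bibitem{dicosmo} R.~Di Cosmo. \textit{Isomorphisms of Types: from $\lambda$-calculus to Information Retrieval and Language Design}. Birkh\"auser, 1995.

\bibitem{dudenhefner} A.~Dudenhefner. Mechanized undecidability of higher-order beta-matching (extended version). arXiv:2602.02091, 2026.

\bibitem{dr} A.~Dudenhefner and J.~Rehof. Undecidability of intersection type inhabitation at rank 3 and its formalization. \textit{Fundamenta Informaticae}, 170, 2019.

\bibitem{geuvers} H.~Geuvers. The Church--Rosser property for $\beta\eta$-reduction in typed $\lambda$-calculi. In \textit{LICS}, 1992.

\bibitem{lataillade} J.~de Lataillade. Second-order type isomorphisms through game semantics. \textit{Annals of Pure and Applied Logic}, 151, 2008. arXiv:0705.4226.

\bibitem{lps} U.~de'Liguoro, A.~Piperno and R.~Statman. Retracts in simply typed $\lambda\beta\eta$-calculus. In \textit{LICS}, 1992.

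\bibitem{loader} R.~Loader. The undecidability of $\lambda$-definability. In \textit{Logic, Meaning and Computation}. Kluwer, 2001.

\bibitem{loaderbeta} R.~Loader. Higher order $\beta$ matching is undecidable. \textit{Logic Journal of the IGPL}, 11, 2003.

\bibitem{lob} M.~H.~L\"ob. Embedding first order predicate logic in fragments of intuitionistic logic. \textit{Journal of Symbolic Logic}, 41, 1976.

\bibitem{padovani} V.~Padovani. Retracts in simple types. In \textit{TLCA}, 2001.

\bibitem{ru} L.~Regnier and P.~Urzyczyn. Retractions of types with many atoms. arXiv:cs/0212005, 2002.

\bibitem{rittri} M.~Rittri. Using types as search keys in function libraries. \textit{Journal of Functional Programming}, 1, 1991.

\bibitem{su} Z.~Sp{\l}awski and P.~Urzyczyn. Type fixpoints: iteration vs.\ recursion. In \textit{ICFP}, 1999.

\bibitem{stirling} C.~Stirling. Proof systems for retracts in simply typed lambda calculus. In \textit{ICALP}, 2013.

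\bibitem{urzyczyn} P.~Urzyczyn. Inhabitation of low-rank intersection types. In \textit{TLCA}, 2009.

\end{thebibliography}

\end{document}
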